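\documentclass[a4paper,11pt,fleqn]{iopart}
\usepackage{cite}
\usepackage{amsfonts}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ld}{\mathcal{L}^\dagger}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}
\title{Synchronization and entanglement of many quantum van der Pol oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Networks of $N$ dissipatively coupled van der Pol oscillators are studied in the quantum limit, without a mean-field approximation. On a regular network of degree $d$ the squared order parameter is shown to be at most $1/(3d)$, for all coupling strengths, coupling phases and frequencies. For dense networks with finite link strength the steady state is determined exactly as $N\to\infty$, and it has a sharp entanglement threshold. With all-to-all in-phase coupling $V$ and gain $\kappa$, the state approaches a fully separable one for $V\leq7\kappa$, whereas for $V>7\kappa$ it is entangled across every macroscopic bipartition. Frustrated coupling phases raise the threshold by a single eigenvalue.
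\end{abstract}

\pagestyle{plain}

\section{Introduction}

Self-sustained oscillators tend to adjust their rhythms when they interact, and in a large population a finite fraction of them may lock to a common phase~\cite{Pikovsky}. A quantum oscillator draws its energy from an environment which is also a source of noise and decoherence. One therefore has to ask how much of this order survives, and whether the remaining correlations involve entanglement (see Ref.~\cite{Solanki} for a review).

The standard model for these questions is the quantum van der Pol oscillator, which gains single quanta and loses them in pairs~\cite{Lee2013}. In the quantum limit of fast pair loss only two levels are populated. For two such oscillators with gain $\kappa$ and dissipative coupling $V$ the steady state is known exactly~\cite{Lee2014,Walter,Morgan}. Morgan and Hinrichsen~\cite{Morgan} included a coupling phase. They showed that the momentum correlation never exceeds $1/8$ and that entanglement requires a minimal coupling. This threshold lies at $V\approx8.664\,\kappa$~\cite{Lee2014}.\footnote{The smaller value $2.847\,\kappa$ of Ref.~\cite{Morgan} arises when the concurrence~\cite{Wootters} is computed from the eigenvalues instead of their square roots.} Recently a related pair of three-level oscillators has been solved as well~\cite{Gupta}.

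Less is known about many oscillators. Lee, Chan and Wang~\cite{Lee2014} treated all-to-all coupling of strength $V\propto1/N$ by mean-field theory and found that a synchronization transition needs the third level. Related work includes the mean-field theory of macroscopic quantum synchronization~\cite{Nadolny}, numerical solutions for up to seven oscillators~\cite{Ishibashi}, dipoles which synchronize through collective decay~\cite{Zhu}, and $1/N$ expansions for permutation-symmetric spin models~\cite{Barberena}. Since a product ansatz cannot describe entanglement, Ref.~\cite{Lee2014} left open whether many oscillators have multipartite entanglement. Ref.~\cite{Morgan} likewise asked what happens for more than two oscillators, in particular whether they synchronize in subgroups.

In this paper we address both questions in the two-level model. After setting up the master equation we derive an exact identity for its moments and recall the properties of a single bosonic oscillator. We then prove a bound on the order parameter of every group of oscillators, valid for any $N$ and any coupling. Next we show that the collective mode of a large dense network is itself a bosonic van der Pol oscillator, whose pair loss is the link strength. Finally we use this solution to locate the entanglement threshold exactly. To our knowledge these results are new. The longer derivations are given in full in the appendices.

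\section{Setup of the master equation}

Let $\sigma_i=|0\rangle\langle1|_i$ be the lowering operator of oscillator $i$. We write $n_i=\sigma_i^\dagger\sigma_i$, $z_i=1-2n_i$ and $\hat N=\sum_in_i$. With $\D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$ and $H=\sum_i\omega_in_i$, the model of Ref.~\cite{Morgan} on a network reads
\begin{equation}\label{eq:master}
\fl\dot\rho=-i[H,\rho]+\sum_{i=1}^N\Bigl(\kappa\D[\sigma_i^\dagger]+\lambda\D[\sigma_i]\Bigr)\rho+\sum_{i<j}V_{ij}\D[\sigma_i+e^{i\phi_{ij}}\sigma_j]\rho\,.
\end{equation}
Here $V_{ij}=V_{ji}\geq0$, $V_{ii}=0$ and $\phi_{ji}=-\phi_{ij}$. In-phase coupling corresponds to $\phi_{ij}=\pi$. The van der Pol oscillator has $\lambda=2\kappa$, but we allow any $\kappa,\lambda>0$ and put $m=\kappa+\lambda$.

Throughout we assume that all oscillators have the same total coupling $W=\sum_jV_{ij}>0$, as is the case on any regular graph with equal links. The network is then described by a Hermitian matrix $P$ and the local fields $f_i$,
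\begin{equation}
P_{ij}=-\frac{V_{ij}}{W}e^{i\phi_{ij}}\,,\qquad f_i=\sum_jP_{ij}\sigma_j\,,\qquad\sum_j|P_{ij}|=1\,.
\end{equation}
The span of the jump operators is closed under taking adjoints and has a trivial commutant. By Spohn's criterion~\cite{Spohn} there is a unique steady state, which we call $\rho$ from now on. Because the dynamics is invariant under a global phase rotation, $\rho$ commutes with $\hat N$.

\section{Representation using normally ordered moments}

For operators $X,Y$ we define $(X,Y)=\Tr[\rho X^\dagger Y]$ and $\|X\|_\rho^2=(X,X)$. Since $z_i$ is unitary, $\|z_iX\|_\rho=\|X\|_\rho$.

Let $Q$ be a polynomial in the lowering operators. As $\sigma_i^2=0$, it can be written as $Q=Q^{(i)}+\sigma_i\,\partial_iQ$, where $Q^{(i)}$ and $\partial_iQ$ do not involve site $i$. Then $[Q,\sigma_i^\dagger]=z_i\partial_iQ$. A coupling operator $c=\sigma_i+e^{i\phi_{ij}}\sigma_j$ commutes with $Q$, so its dissipator acts in the Heisenberg picture as $Q\mapsto[c^\dagger,Q]c$. Summing over the links, using $z_i\sigma_i=\sigma_i$ and adding the local terms, we obtain for the adjoint generator
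\begin{equation}\label{eq:generator}
\Ld Q=-\sum_i(m+W+i\omega_i)\,\sigma_i\partial_iQ+W\sum_iz_i(\partial_iQ)f_i\,.
\end{equation}
When $\Ld$ acts on a product $Q^\dagger Q'$, each jump operator $L$ adds to the product rule its rate times $2[Q,L]^\dagger[Q',L]$. Only the gain contributes to this term, so stationarity gives
\begin{equation}\label{eq:stationary}
(\Ld Q,Q')+(Q,\Ld Q')+2\kappa\sum_i(\partial_iQ,\partial_iQ')=0\,.
\end{equation}

For a tuple of sites $x=(x_1,\ldots,x_k)$ let $\sigma_x=\sigma_{x_1}\cdots\sigma_{x_k}$. The moments
\begin{equation}
\Gamma_k(y,x)=(\sigma_x,\sigma_y)
\end{equation}
form a positive semidefinite matrix on $(\mathbb{C}^N)^{\otimes k}$, the reduced density matrix of $k$ excitations. We will compare such matrices in the trace norm $\|\cdot\|_1$.

\section{Properties of a single quantum van der Pol oscillator}\label{sec:single}

As a preparation consider one bosonic mode with gain $\kappa$, linear loss $\lambda'>\kappa$ and pair loss $v$,
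\begin{equation}\label{eq:boson}
\dot\varrho=\Bigl(\kappa\D[a^\dagger]+\lambda'\D[a]+v\D[a^2]\Bigr)\varrho\,.
\end{equation}
Its steady state is known~\cite{Dodonov,BenArosh}, and we only rederive the facts needed later. With $R=\kappa/v$ and $\nu=(\lambda'+\kappa)/v>2R$, the stationary moments $\beta_k=\langle a^{\dagger k}a^k\rangle$ obey
\begin{equation}\label{eq:recurrence}
2\beta_{k+1}+(\nu-2R+k-1)\beta_k=Rk\,\beta_{k-1}\quad(k\geq1)\,,\qquad\beta_0=1\,.
\end{equation}
Let $t_n=R^nn!/(\nu)_n$, where $(\nu)_n$ is the rising factorial. Multiplying the identity $(\nu+n-1)t_n=Rn\,t_{n-1}$ at $n=k+j$ by $2^j/j!$ and summing over $j$ shows that (\ref{eq:recurrence}) is solved by
\begin{equation}\label{eq:beta}
\beta_k=\frac{\sum_{j\geq0}2^jt_{k+j}/j!}{\sum_{j\geq0}2^jt_j/j!}=\frac{k!\,R^k}{(\nu)_k}\,\frac{{}_1F_1(k+1;\nu+k;2R)}{{}_1F_1(1;\nu;2R)}\,.
\end{equation}
There is no other non-negative solution. Indeed, any such solution satisfies $\beta_k\leq C\beta_{k-1}$ for some constant $C$. For two of them the quantity $D_k=\beta_k\beta'_{k+1}-\beta_{k+1}\beta'_k$ thus grows at most exponentially. Since (\ref{eq:recurrence}) gives $2D_k=-RkD_{k-1}$, we must have $D_0=0$, and the two solutions agree.

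The character of the solution changes at $\nu=1$. For $\nu>1$ the $t_n$ are the moments of a beta distribution on $[0,R]$. Hence the $\beta_k$ are the moments of the probability distribution
\begin{equation}\label{eq:intensity}
p(s)\propto e^{2s}(R-s)^{\nu-2}\,,\qquad0\leq s\leq R\,.
\end{equation}
For $\nu=1$ they are the moments of a point mass at $s=R$.

For $\nu<1$, on the other hand, the mode shows higher-order antibunching~\cite{CTLee}:
\begin{equation}\label{eq:antibunching}
\beta_k^2>\beta_{k-1}\beta_{k+1}\qquad\mbox{for some }k\geq1\,.
\end{equation}
To see this, note that $t_{n+1}\leq(R/\nu)t_n$, so $\beta_k/t_k$ lies between two positive constants. Therefore $\beta_k/R^k$ diverges like $k^{1-\nu}$, and $\beta_k^{1/k}\to R$. If (\ref{eq:antibunching}) failed for all $k$, the sequence $\beta_k^{1/k}$ would be non-decreasing. This would imply $\beta_k\leq R^k$, a contradiction.

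\section{Coupled oscillators}

\subsection{Bound on the order parameter}

We return to the network. Phase order is detected by averages $\sigma(w)=\sum_iw_i\sigma_i$ with complex weights obeying $\sum_i|w_i|\leq1$. In \ref{app:bound} we prove that \emph{for every $N$, every coupling strength and all phases and frequencies},
\begin{equation}\label{eq:bound}
\fl\bigl\langle\sigma(w)^{\dagger k}\sigma(w)^k\bigr\rangle\leq k!\left(\frac{\kappa\,\epsilon}{\kappa+\lambda}\right)^k,\qquad\epsilon=\max\Bigl\{\sum_i|w_i|^2,\ \max_i\sum_j|P_{ij}|^2\Bigr\}\,.
\end{equation}
The idea is to examine the average with the largest fluctuations. According to (\ref{eq:generator}), the coupling replaces each $\sigma_i$ by a local field, up to a unitary factor. A local field is again an average, so it cannot exceed the largest one.

For example, take a $d$-regular graph with equal links and $\lambda=2\kappa$. For any group $\mathcal G$ of oscillators and any phase pattern $\vartheta_i$ we get
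\begin{equation}\label{eq:group}
\langle S^\dagger S\rangle\leq\frac{1}{3\min(|\mathcal G|,d)}\,,\qquad S=\frac1{|\mathcal G|}\sum_{i\in\mathcal G}e^{i\vartheta_i}\sigma_i\,.
\end{equation}
For $|\mathcal G|\leq d$ the right-hand side is exactly the value for uncoupled oscillators, so the constant is optimal. On networks of diverging degree, no large subgroup acquires a finite order parameter, however the coupling is scaled with $N$. By (\ref{eq:bound}) this remains true for an inverted bath, $\kappa>\lambda$.

\subsection{Steady state and influence of the coupling phases}\label{sec:dense}

Although there is no macroscopic order, the correlations of size $1/N$ have a nontrivial structure. To determine it we let $N\to\infty$ at fixed $\kappa$ and $\lambda$. We assume that the networks are dense and well connected in the following sense:
\begin{itemize}
\item The couplings $V_{ij}$ and frequencies $\omega_i$ stay bounded, and $W/N\to v>0$.
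\item The second largest eigenvalue of the stochastic matrix $V_{ij}/W$ is at most $1-g$, for a fixed $g>0$.
\end{itemize}
No symmetry is required. All-to-all coupling of strength $V$ is the simplest example, with $v=V$.

The phases are arbitrary. For two oscillators a coupling phase can be absorbed into $\sigma_2$, but on a network with loops the phases can be frustrated. It turns out that they matter through the lowest eigenvalue of $W(1-P)$,
\begin{equation}\label{eq:mu}
\mu_N=\min_{\|w\|=1}\sum_{i<j}V_{ij}\,|w_i+e^{i\phi_{ij}}w_j|^2\,.
\end{equation}
We assume that $\mu_N\to\mu\in[0,\infty]$, which can always be achieved by passing to a subsequence. A normalized minimizer $u$ defines the collective mode $b=\sum_i\bar u_i\sigma_i$.

Let $\pi$ run over all partial matchings between the positions $r$ of a tuple $y$ and the positions $s$ of a tuple $x$, including the empty matching. We define
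\begin{equation}\label{eq:G}
\fl G_k[\beta](y,x)=\sum_\pi\Bigl(\frac\kappa W\Bigr)^{|\pi|}\beta_{k-|\pi|}\prod_{(r,s)\in\pi}\delta_{y_rx_s}\prod_{r\ \mathrm{unmatched}}u_{y_r}\prod_{s\ \mathrm{unmatched}}\bar u_{x_s}\,.
\end{equation}
This matrix describes one mode with moments $\beta_k$ on top of an incoherent background with occupation $\kappa/W$ per site. In \ref{app:steady} we prove that \emph{for every $k$},
\begin{equation}\label{eq:steady}
\lim_{N\to\infty}\bigl\|\Gamma_k-G_k[\beta]\bigr\|_1=0\,,
\end{equation}
\emph{where $\beta_k$ is given by (\ref{eq:beta}) with}
\begin{equation}\label{eq:parameters}
R=\frac\kappa v\,,\qquad\nu=\frac{\lambda+5\kappa+\mu}{v}\,.
\end{equation}
For $\mu=\infty$ the same holds with $\beta_k=0$ for all $k\geq1$.

Thus the collective mode has the statistics of the bosonic oscillator (\ref{eq:boson}), with pair loss $v$ and linear loss $\lambda'=\lambda+4\kappa+\mu$. The pair loss arises because a link cannot leave both of its oscillators excited. The amplitude damping $\lambda'-\kappa$ consists of the local rate $\kappa+\lambda$, the frustration $\mu$, and a rate $2\kappa$ caused by the background.

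\subsection{Entanglement}\label{sec:entanglement}

Under the assumptions of section~\ref{sec:dense} the network has a sharp entanglement threshold at
\begin{equation}\label{eq:threshold}
v_c=\lambda+5\kappa+\mu\,.
\end{equation}
More precisely, the following two statements hold.
\begin{enumerate}
\item \emph{If $v\leq v_c$, there are fully separable states $\rho_\sep$ with $\|\rho-\rho_\sep\|_1\to0$.}
\item \emph{If $v>v_c$, then for every $\delta>0$ there is a $c_\delta>0$ with the following property. For all large $N$ and every bipartition into parts $I,J$ of size at least $\delta N$, the state $\rho$ has trace-norm distance at least $c_\delta$ from all states with positive partial transpose.}
\end{enumerate}
Separable states have a positive partial transpose~\cite{Peres}. In the second case $\rho$ is therefore entangled across every macroscopic bipartition, by a margin which does not vanish as $N\to\infty$.

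Below the threshold we have $\nu\geq1$ and can write down $\rho_\sep$ explicitly. Let $\alpha$ be a complex random variable with uniform phase, such that $|\alpha|^2$ has the distribution (\ref{eq:intensity}). For $\nu=1$ we take $|\alpha|^2=R$, and for $\mu=\infty$ we take $\alpha=0$. Let $\tau_i(\alpha)$ be the state of oscillator $i$ with
\begin{equation}\label{eq:separable}
\fl\langle\sigma_i\rangle=u_i\alpha\,,\qquad\langle n_i\rangle=|u_i\alpha|^2+\frac\kappa W\,,\qquad\mbox{and put}\quad\rho_\sep=\mathbb{E}\Bigl[\,\bigotimes_i\tau_i(\alpha)\Bigr].
\end{equation}
The matrix $\tau_i(\alpha)$ is positive as soon as $\langle n_i\rangle^2\leq\kappa/W$. This holds for large $N$, because $|u_i\alpha|^2=O(1/N)$ by \ref{app:steady}. In \ref{app:norm} we show that (\ref{eq:steady}) implies $\|\rho-\rho_\sep\|_1\to0$.

Above the threshold we have $\nu<1$. Here we use the known fact that splitting a nonclassical mode produces entanglement~\cite{Kim,Asboth}, together with a moment witness of the type introduced in Refs.~\cite{Shchukin,Hillery}. Define
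\begin{equation}
a_I=\frac1{q_I}\sum_{i\in I}\bar u_i\sigma_i\,,\qquad q_I=\sum_{i\in I}|u_i|^2\,,
\end{equation}
and similarly $a_J$. Let $\tilde a_J$ be $a_J$ with $\bar u_j$ replaced by $u_j$. By \ref{app:steady} we have $q_I,q_J\geq\delta/2$ for large $N$.

Choose $k$ as in (\ref{eq:antibunching}) and put $\zeta=\beta_k/\beta_{k-1}$ and $Z=\zeta a_I^{k-1}-a_I^k\tilde a_J$. Transposing $Z^\dagger Z$ on $J$ in the occupation basis gives
\begin{equation}\label{eq:witness}
\fl E=(Z^\dagger Z)^{T_J}=\zeta^2a_I^{\dagger\,k-1}a_I^{k-1}-\zeta\bigl(a_J^\dagger a_I^{\dagger\,k-1}a_I^k+\mathrm{h.c.}\bigr)+a_J^\dagger a_I^{\dagger k}a_I^ka_J\,.
\end{equation}
This operator has a non-negative expectation value in every state with positive partial transpose.

We now evaluate $\langle E\rangle$ by means of (\ref{eq:steady}). The coefficient vectors of $a_I$ and $a_J$ have bounded norm and overlap one with $u$. Every matched pair in (\ref{eq:G}) therefore costs a factor $O(1/N)$, and only the empty matching survives. Uniformly in the bipartition,
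\begin{equation}\label{eq:negative}
\langle E\rangle\to\zeta^2\beta_{k-1}-2\zeta\beta_k+\beta_{k+1}=\beta_{k+1}-\frac{\beta_k^2}{\beta_{k-1}}<0\,.
\end{equation}
In \ref{app:norm} the witness is truncated to a bounded operator, which yields the distance bound in (ii).

For van der Pol oscillators with all-to-all in-phase coupling we have $\mu=0$, and the threshold in terms of $\gamma=V/\kappa$ is
\begin{equation}
\gamma_c=7\,.
\end{equation}
This is lower than the value $8.664$ for an isolated pair. A uniform trial vector in (\ref{eq:mu}) shows that it does not change if the phases of $o(N)$ links are altered arbitrarily. In contrast, anti-phase coupling ($\phi_{ij}=0$) on all links gives $\mu_N=(N-2)V$. In that case the state becomes separable in the limit for every $V$.

\subsection{Reduced density matrices}

Let us finally look at one and two oscillators in the all-to-all in-phase network, with equal frequencies and $\lambda=2\kappa$. By permutation symmetry their states follow from $\Gamma_1$ and $\Gamma_2$. A single oscillator is in a mixture of $|0\rangle$ and $|1\rangle$ with $N\langle n_i\rangle\to\beta_1+1/\gamma$, the two terms being the collective mode and the background. For the momenta $p_j=i(\sigma_j^\dagger-\sigma_j)/\sqrt2$ of two different oscillators we find
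\begin{equation}
N\langle p_ip_j\rangle=N\langle\sigma_i^\dagger\sigma_j\rangle\to\beta_1=\frac17\,\frac{{}_1F_1(2;1+7/\gamma;2/\gamma)}{{}_1F_1(1;7/\gamma;2/\gamma)}\,.
\end{equation}
This is the many-oscillator counterpart of the correlator of Ref.~\cite{Morgan}. It equals $1/7$ at the threshold and tends to $1/9$ for large $\gamma$.

The two-oscillator state has a single coherence. By the partial transpose criterion for two qubits~\cite{Peres,Horodecki}, it is entangled exactly when
\begin{equation}
|\langle\sigma_i^\dagger\sigma_j\rangle|^2>\langle n_in_j\rangle\,\langle(1-n_i)(1-n_j)\rangle\,.
\end{equation}
After multiplication by $N^2$ the two sides tend to $\beta_1^2$ and $\beta_2+2R\beta_1+R^2$. At $\gamma=7$ these limits are $R^2$ and $4R^2$. By continuity there is an interval above $\gamma=7$ in which, for large $N$, every pair is separable although every macroscopic bipartition is entangled.

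\section{Conclusions}

We have extended the analysis of two van der Pol oscillators in the quantum limit to networks. The order parameter of any group is bounded independently of the coupling, which rules out macroscopic synchronization when the degree is large. Nevertheless dense networks become entangled. Their steady state consists of a dilute background and one collective van der Pol oscillator. Entanglement sets in exactly where this oscillator ceases to be classical, at $v_c=\lambda+5\kappa+\mu$. The coupling phases shift the threshold through the frustration $\mu$ alone.

Some questions remain open. Our separability statement concerns the limit $N\to\infty$ and does not assert exact separability at finite $N$. The threshold is derived for $W/N\to v\in(0,\infty)$, so for other scalings, including $V\propto1/N$, we only have the bound (\ref{eq:bound}). On a lattice of fixed degree this bound still allows a small long-range order, and it would be interesting to know whether such order can occur.

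\appendix

\section{Derivation of the moment bound}\label{app:bound}

Fix any $\epsilon\geq\max_i\sum_j|P_{ij}|^2$, so that in particular $\epsilon\geq1/N$. Let $\mathcal U$ be the compact set of vectors with $\sum_i|w_i|\leq1$ and $\sum_i|w_i|^2\leq\epsilon$. It contains the rows of $P$. It is also closed under deleting entries and under changing their phases. Let $F_{a,l}$ be the maximum of $\|Q\|_\rho$ over all operators
\begin{equation}
Q=\sigma_{x_1}\cdots\sigma_{x_a}\,\sigma(w_1)\cdots\sigma(w_l)\,,\qquad w_r\in\mathcal U\,.
\end{equation}
We claim that
\begin{equation}\label{eq:general}
F_{a,l}^2\leq(a+l)!\,\eta^a\theta^l\,,\qquad\theta=\frac{\kappa\epsilon}m\,,\qquad\eta=\theta+\frac{2\kappa}W\,.
\end{equation}
The case $a=0$ is Eq.~(\ref{eq:bound}).

Let $Q$ be a maximizer, with $F=F_{a,l}>0$. The sites $x_1,\ldots,x_a$ are then distinct, and we may assume that all $w_r$ vanish on them. If $i$ is one of these sites, $\partial_iQ$ is obtained by omitting $\sigma_i$, so
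\begin{equation}
\|(\partial_iQ)f_i\|_\rho\leq F_{a-1,l+1}\,,\qquad\|\partial_iQ\|_\rho\leq F_{a-1,l}\,.
\end{equation}
For all other sites $\partial_iQ=\sigma_x\sum_rw_{r,i}\prod_{r'\neq r}\sigma(w_{r'})^{(i)}$. Summing over them gives
\begin{equation}
\sum_{i\notin x}\|(\partial_iQ)f_i\|_\rho\leq lF\,,\qquad\sum_{i\notin x}\|\partial_iQ\|_\rho^2\leq l^2\epsilon F_{a,l-1}^2\,.
\end{equation}

Now put $Q'=Q$ in (\ref{eq:stationary}). The frequencies contribute the derivative of $\|e^{iHt}Qe^{-iHt}\|_\rho^2$ at $t=0$. This derivative vanishes, because up to a phase the rotated operator belongs to the same class and $Q$ is a maximizer. Using $\sum_i\sigma_i\partial_iQ=(a+l)Q$ and the unitarity of $z_i$, we obtain
\begin{equation}
\fl(a+l)(m+W)F^2\leq WF\,(aF_{a-1,l+1}+lF)+\kappa\,(aF_{a-1,l}^2+l^2\epsilon F_{a,l-1}^2)\,,
\end{equation}
where terms with a vanishing prefactor are absent. The terms $lWF^2$ cancel.

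If $a=0$, what remains is $F^2\leq l\theta F_{0,l-1}^2$. If $a\geq1$, there are two possibilities. Either $l\geq1$ and $F^2\leq l\theta F_{a,l-1}^2$, or $lmF^2\geq\kappa l^2\epsilon F_{a,l-1}^2$ and these two terms can be dropped. In the latter case $WF^2\leq WFF_{a-1,l+1}+\kappa F_{a-1,l}^2$, and hence
\begin{equation}
F^2\leq F_{a-1,l+1}^2+\frac{2\kappa}WF_{a-1,l}^2\,.
\end{equation}
Starting from $F_{0,0}=1$, induction on $a$, and for each $a$ on $l$, proves (\ref{eq:general}).

\section{Derivation of the steady state of dense networks}\label{app:steady}

Constants in $O(\cdot)$ may depend on $k$ but not on $N$ or on the sites. Under the assumptions of section~\ref{sec:dense} we can take $\epsilon=O(1/N)$, so $\theta,\eta=O(1/N)$. Equation~(\ref{eq:general}) then gives the following rule: \emph{a product of $j$ factors, each of the form $\sigma_i$, $f_i$ or $b/\sqrt N$, has squared norm $O(N^{-j})$.} In particular $\Tr\Gamma_k$ and $\beta_k^{(N)}:=\|b^k\|_\rho^2$ are bounded.

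We also use a standard inequality. If $X_x$ and $Y_y$ are vectors in a Hilbert space, the matrix of their scalar products has trace norm at most
\begin{equation}\label{eq:gram}
\Bigl(\sum_x\|X_x\|^2\sum_y\|Y_y\|^2\Bigr)^{1/2}.
\end{equation}
Let $\Pi$ project onto tuples with distinct entries. Only $O(N^{k-1})$ tuples have a repeated entry. For a positive semidefinite matrix $M$ with diagonal entries $O(N^{-k})$, it therefore follows from (\ref{eq:gram}) that
\begin{equation}\label{eq:projection}
\|M-\Pi M\Pi\|_1=O(N^{-1/2})\,.
\end{equation}

\subsection{Spectrum of the coupling matrix}

For a unit vector $w$, replacing all entries by their moduli and using the gap $g$ gives
\begin{equation}\label{eq:diamagnetic}
\langle w,(1-P)w\rangle\geq g\Bigl[1-\frac1N\Bigl(\sum_i|w_i|\Bigr)^2\Bigr].
\end{equation}
Consider the unit sphere in the span of two orthonormal vectors $w',w''$. The average of $|w_i|$ over this sphere is $\frac23(|w'_i|^2+|w''_i|^2)^{1/2}$. So the average of $\sum_i|w_i|$ is at most $\frac23\sqrt{2N}$, and the sphere contains a vector with $(\sum_i|w_i|)^2\leq8N/9$. By the min-max principle, all eigenvalues of $1-P$ except the lowest are at least $g/9$.

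If $\mu_N\leq W/2$, the eigenvalue equation $Pu=(1-\mu_N/W)u$ gives $|u_i|\leq2\sqrt\epsilon=O(N^{-1/2})$. If moreover $\mu<\infty$, then (\ref{eq:diamagnetic}) with $w=u$ yields $\sum_i(|u_i|-N^{-1/2})^2=O(1/N)$. Consequently
\begin{equation}\label{eq:flat}
W\sum_i|u_i|^4\to v\,,\qquad q_I=\frac{|I|}N+o(1)\quad\mbox{uniformly in }I\,.
\end{equation}
We assume $\mu<\infty$ in the next two subsections.

\subsection{The background}

Let $K=\sum_{r=1}^k(1-P_r)$, where $P_r$ acts on the $r$th tensor factor, and let $y\setminus r$ be the tuple $y$ without its $r$th entry. Then
\begin{equation}
(K\sigma)_y:=\sum_{y'}K(y,y')\sigma_{y'}=k\sigma_y-\sum_r\sigma_{y\setminus r}f_{y_r}\,.
\end{equation}
By (\ref{eq:generator}) we have $\Ld\sigma_y=-W(K\sigma)_y+WY_y$. For tuples with distinct entries the remainder is
\begin{equation}\label{eq:remainder}
Y_y=-\frac1W\Bigl(km+i\sum_r\omega_{y_r}\Bigr)\sigma_y-2\sum_r\sigma_{y_r}^\dagger\sigma_yf_{y_r}\,.
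\end{equation}
For the other tuples $\sigma_y=0$ and $Y_y=-\sum_r\sigma_{y\setminus r}f_{y_r}$.

The matrix $(\sigma_x,Y_y)$ has trace norm $O(N^{-1/2})$, as we now check term by term with (\ref{eq:gram}). The first term of (\ref{eq:remainder}) contributes $O(1/N)$. The tuples with repeated entries have $\sum_y\|Y_y\|_\rho^2=O(1/N)$ and contribute $O(N^{-1/2})$. For the second term of (\ref{eq:remainder}) we write
\begin{equation}
(\sigma_x,\sigma_{y_r}^\dagger\sigma_yf_{y_r})=\sum_i(\sigma_i\sigma_x,\,\delta_{iy_r}\sigma_yf_{y_r})\,.
\end{equation}
This is a scalar product in a direct sum over $i$. Since $\sum_{x,i}\|\sigma_i\sigma_x\|_\rho^2=O(1)$ and $\sum_y\|\sigma_yf_{y_r}\|_\rho^2=O(1/N)$, its contribution is $O(N^{-1/2})$ as well.

The gain term $\sum_i(\partial_i\sigma_x,\partial_i\sigma_y)$ is the matrix $\Pi\mathcal J(\Gamma_{k-1})\Pi$, where
\begin{equation}
\mathcal J(M)(y,x)=\sum_{r,s}\delta_{y_rx_s}\,M(y\setminus r,x\setminus s)\,.
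\end{equation}
The matrix $\mathcal J(\Gamma_{k-1})/W$ is positive semidefinite with diagonal entries $O(N^{-k})$, so (\ref{eq:projection}) allows us to drop $\Pi$. Equation~(\ref{eq:stationary}) thus becomes, in trace norm,
\begin{equation}\label{eq:fast}
K\Gamma_k+\Gamma_kK=\frac{2\kappa}W\mathcal J(\Gamma_{k-1})+O(N^{-1/2})\,.
\end{equation}

The matrices $G_k=G_k[\beta^{(N)}]$ obey the same equation. To see this, note that $K$ commutes with permutations of the tensor factors. Up to such permutations on the left and right, a term of (\ref{eq:G}) with $j=|\pi|$ is a bounded multiple of $(\frac\kappa W\mathbf 1)^{\otimes j}\otimes(uu^\dagger)^{\otimes(k-j)}$. We have
\begin{equation}
\fl\|(1-P)u\|=O(1/N)\,,\qquad\frac\kappa W\|\mathbf 1\|_1=O(1)\,,\qquad\frac\kappa W\|P\|_1\leq\frac{\kappa N\sqrt\epsilon}W=O(N^{-1/2})\,.
\end{equation}
Hence the map $M\mapsto KM+MK$ multiplies this term by $2j$, up to $O(N^{-1/2})$. The factor $j$ counts the choices of a distinguished pair in $\pi$, which is precisely the sum in $\mathcal J(G_{k-1})$.

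We now show by induction on $k$ that $\Delta_k=\Gamma_k-G_k$ satisfies
\begin{equation}\label{eq:delta}
\|\Delta_k\|_1=O(N^{-1/2})\,.
\end{equation}
Clearly $\Delta_0=0$. The map $\mathcal J/W$ is bounded in trace norm, so the induction hypothesis gives $\|K\Delta_k+\Delta_kK\|_1=O(N^{-1/2})$. Let $\Lambda$ project onto the orthogonal complement of $u^{\otimes k}$. It commutes with $K\geq0$, and $K\geq g/9$ on its range. Therefore
\begin{equation}
\Lambda\Delta_k=\int_0^\infty e^{-tK}\Lambda\,(K\Delta_k+\Delta_kK)\,e^{-tK}\,\mathrm{d}t
\end{equation}
has trace norm $O(N^{-1/2})$, and so does $\Delta_k\Lambda$. The only remaining matrix element is $\langle u^{\otimes k},\Delta_ku^{\otimes k}\rangle$. It is $O(1/N)$ by the definition of $\beta_k^{(N)}$, which completes the induction.

\subsection{The collective mode}

It remains to determine the limit of $\beta_k^{(N)}$. We have
\begin{equation}
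\fl\partial_ib^k=k\bar u_i\bigl[b^{k-1}-(k-1)\bar u_i\sigma_ib^{k-2}\bigr]\,,\qquad\sum_i\bar u_if_i=\Bigl(1-\frac{\mu_N}W\Bigr)b\,.
\end{equation}
Inserting this into (\ref{eq:generator}), the leading terms of order $W$ cancel and we find
\begin{eqnarray}
\fl\frac1k\Ld b^k=-(m+\mu_N)b^k-i\sum_i\omega_i\bar u_i\sigma_ib^{k-1}\nonumber\\
-2W\sum_i\bar u_in_if_ib^{k-1}-(k-1)W\sum_i\bar u_i^2\sigma_if_ib^{k-2}\,.
\end{eqnarray}
Since $\|\bar u_i\sigma_ib^{k-2}\|_\rho=O(1/N)$, Eq.~(\ref{eq:stationary}) with $Q=Q'=b^k$ gives
\begin{equation}\label{eq:slow}
\fl(m+\mu_N)\beta_k^{(N)}+\mathrm{Re}\bigl[iT_0+2T_1+(k-1)T_2\bigr]=\kappa k\,\beta_{k-1}^{(N)}+O(1/N)\,,
\end{equation}
where
\begin{eqnarray}
T_0=\sum_i\omega_i\bar u_i\,(b^k,\sigma_ib^{k-1})\,,\nonumber\\
T_1=W\sum_i\bar u_i\,(\sigma_ib^k,\sigma_if_ib^{k-1})\,,\\
T_2=W\sum_i\bar u_i^2\,(b^k,\sigma_if_ib^{k-2})\,.\nonumber
\end{eqnarray}
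The term $T_2$ occurs only for $k\geq2$.

In the matrices $\Gamma_k$ the operators $\sigma_i$, $f_i$ and $b$ correspond to the vectors $e_i$, $Pe_i$ and $u$, where $e_i$ is the $i$th basis vector. Thus $T_0=\Tr[\Gamma_kO_0]$, $T_1=\Tr[\Gamma_{k+1}O_1]$ and $T_2=\Tr[\Gamma_kO_2]$ with
\begin{eqnarray}
O_0=\sum_i\omega_i\bar u_i\,|u^{\otimes k}\rangle\langle e_i\otimes u^{\otimes(k-1)}|\,,\nonumber\\
O_1=W\sum_i\bar u_i\,|e_i\otimes u^{\otimes k}\rangle\langle e_i\otimes Pe_i\otimes u^{\otimes(k-1)}|\,,\\
O_2=W\sum_i\bar u_i^2\,|u^{\otimes k}\rangle\langle e_i\otimes Pe_i\otimes u^{\otimes(k-2)}|\,.\nonumber
\end{eqnarray}
As the $e_i$ are orthogonal and $\|Pe_i\|\leq\sqrt\epsilon$, the operator norms are at most $\max_i|\omega_i|$, $W\sqrt\epsilon\,\max_i|u_i|$ and $W(\epsilon\sum_i|u_i|^4)^{1/2}$, respectively. All three are bounded, so by (\ref{eq:delta}) we may replace $\Gamma$ by $G$.

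We evaluate $G$ using $\langle e_i,u\rangle=u_i$, $\langle Pe_i,u\rangle=(1-\mu_N/W)u_i$ and $\langle Pe_i,e_i\rangle=0$. The empty matching contributes at order one. Each matched pair costs a further factor $O(1/N)$, except for the pair formed by the two vectors $e_i$ in $O_1$. Together with (\ref{eq:flat}) this gives, up to terms $o(1)$,
\begin{equation}
\fl T_0=\beta_k^{(N)}\sum_i\omega_i|u_i|^2\,,\qquad T_1=v\beta_{k+1}^{(N)}+\kappa\beta_k^{(N)}\,,\qquad T_2=v\beta_k^{(N)}\,.
\end{equation}
The leading part of $T_0$ is real and drops out of (\ref{eq:slow}). Every subsequential limit of the bounded quantities $\beta_k^{(N)}$ therefore obeys
\begin{equation}
2v\beta_{k+1}+\bigl[\lambda+3\kappa+\mu+v(k-1)\bigr]\beta_k=\kappa k\,\beta_{k-1}\,.
\end{equation}
This is the recurrence (\ref{eq:recurrence}) with the parameters (\ref{eq:parameters}). Its non-negative solution is unique, so $\beta_k^{(N)}\to\beta_k$. Together with (\ref{eq:delta}) this proves (\ref{eq:steady}).

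\subsection{Strong frustration}

For $\mu=\infty$ we compare $\Gamma_k$ with $G_k[\beta]$ for $\beta=(1,0,0,\ldots)$. This matrix does not contain $u$, and both matrices still satisfy (\ref{eq:fast}). If $\mu_N>W/2$, then $K\geq1/2$ on the whole space and the induction works with $\Lambda=\mathbf 1$. If $\mu_N\leq W/2$, Eq.~(\ref{eq:slow}) holds with bounded $T_0,T_1,T_2$, so $\beta_k^{(N)}=O(1/\mu_N)$ for $k\geq1$. The remaining matrix element of $\Delta_k$ then tends to zero. In both cases $\|\Delta_k\|_1\to0$.

\section{From moments to distances between states}\label{app:norm}

Both parts of section~\ref{sec:entanglement} require control of large excitation numbers. Equation~(\ref{eq:general}) gives $\Tr\Gamma_k\leq k!(N\eta)^k$ with $N\eta$ bounded. Hence there is an $h>0$, independent of $N$, such that
\begin{equation}\label{eq:tail}
\bigl\langle(1+h)^{\hat N}\bigr\rangle=\sum_k\frac{h^k}{k!}\Tr\Gamma_k\leq2\,.
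\end{equation}
The corresponding expectation value in $\rho_\sep$ is bounded too, because $\rho_\sep$ is a mixture of product states with uniformly bounded $\sum_i\langle n_i\rangle$.

\subsection{Below the threshold}

Expanding the product in (\ref{eq:separable}) shows that the moment matrices of $\rho_\sep$ are $\Gamma_k^\sep=\Pi G_k[\beta]\Pi$. By Wick's theorem, $G_k[\beta]$ is the moment matrix of the classical field $u_i\alpha+\xi_i$, where the $\xi_i$ are independent complex Gaussians of variance $\kappa/W$. It is therefore positive semidefinite, and its diagonal entries are $O(N^{-k})$. Equations (\ref{eq:projection}) and (\ref{eq:steady}) now give
\begin{equation}\label{eq:close}
\|\Gamma_k-\Gamma_k^\sep\|_1\to0\qquad\mbox{for every }k\,.
\end{equation}

Both states commute with $\hat N$. Let $\chi_n$ be the block of $\rho-\rho_\sep$ with $n$ excitations, regarded as an operator on symmetric tensors in $(\mathbb C^N)^{\otimes n}$. With $\Tr_j$ denoting the partial trace over $j$ factors, define
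\begin{equation}
\Phi_k(t)=\sum_{n\geq k}\frac{n!}{(n-k)!}\,t^{n-k}\,\Tr_{n-k}\chi_n\,.
\end{equation}
Then $\Phi_k(0)=k!\,\chi_k$ and $\Phi_k(1)=\Gamma_k-\Gamma_k^\sep$. More generally, the $j$th derivative at $t=1$ equals $\Tr_j(\Gamma_{k+j}-\Gamma_{k+j}^\sep)$.

Take any sequence of operators $O_N$ of norm at most one. By the exponential moment bounds, the analytic functions $\Tr[O_N\Phi_k(t)]$ are uniformly bounded in the disc $|t|<1+h/2$. By (\ref{eq:close}) all their derivatives at $t=1$ tend to zero. Montel's theorem and the identity theorem imply that they tend to zero throughout the disc, in particular at $t=0$. Thus $\|\chi_k\|_1\to0$ for each $k$. The exponential moment bounds also make $\sum_{k>L}\|\chi_k\|_1$ small for large $L$, uniformly in $N$. It follows that $\|\rho-\rho_\sep\|_1\to0$.

\subsection{Above the threshold}

By the Cauchy--Schwarz inequality, $a_I^\dagger a_I\leq\hat N/q_I$, and likewise for $J$. The witness (\ref{eq:witness}) conserves $\hat N$. It therefore satisfies $\|E\psi\|\leq C\|(\hat N+1)^{k+1}\psi\|$ for all vectors $\psi$, with $C$ independent of $N$ and of the bipartition.

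Let $\Theta$ project onto the states with at most $L$ excitations in $I$ and at most $L$ in $J$. This is a product of projectors which are diagonal in the occupation basis. Hence
\begin{equation}
\Theta E\Theta=(\Theta Z^\dagger Z\Theta)^{T_J}
\end{equation}
is again a witness, and its norm is at most $C(2L+1)^{k+1}$.

Writing $E-\Theta E\Theta=(1-\Theta)E+\Theta E(1-\Theta)$ and using $\langle1-\Theta\rangle\leq\langle\hat N\rangle/L$, we obtain
\begin{equation}
|\langle E-\Theta E\Theta\rangle|\leq2C\,\|(\hat N+1)^{k+1}\|_\rho\,\bigl(\langle\hat N\rangle/L\bigr)^{1/2}\,.
\end{equation}
By (\ref{eq:tail}) this is $O(L^{-1/2})$ uniformly in $N$. In view of (\ref{eq:negative}) we can thus fix $L$ and $c'>0$ such that $\langle\Theta E\Theta\rangle\leq-c'$ for all large $N$. Every state $\tau$ with positive partial transpose has $\Tr[\tau\,\Theta E\Theta]\geq0$, so that
\begin{equation}
\|\rho-\tau\|_1\geq\frac{c'}{C(2L+1)^{k+1}}\,.
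\end{equation}
This proves statement (ii) of section~\ref{sec:entanglement}.

\end{document}
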